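\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\D}{\Delta}
\newcommand{\Da}{\widehat\Delta}
\newcommand{\Wa}{\widehat W}
\newcommand{\Iab}{\mathcal I_{ab}}
\newcommand{\HH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\hgt}{\operatorname{ht}}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }

\title[A dimension formula for abelian ideals]
{A short proof of the Cellini--Papi dimension formula
for abelian ideals of a Borel subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cellini and Papi sorted the abelian ideals of a Borel subalgebra into posets
indexed by a long root and a point of the coroot lattice. They showed that, for a
fixed root, the maxima of these posets form a chain whose dimensions are given by
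dual Coxeter numbers. We give a short, case-free proof, which uses only Peterson's
encoding of abelian ideals and textbook facts on root systems. We also correct the
first term of the formula for roots that are not simple.
\end{abstract}

\maketitle

\section*{\S1 Introduction}

This note gives a short proof of the main theorem of Cellini and Papi
\cite[Theorem 8.13]{CP}, including the existence of the ideals to which it refers.
Apart from textbook material, the only result we quote is Peterson's encoding of
abelian ideals, which is needed even to state the theorem. We begin with the
setting.

Let $\mathfrak b$ be a Borel subalgebra of a complex simple Lie algebra
$\mathfrak g$. Write $\D$, $\D^+$, $\D^+_\ell$, $\Pi$ for the sets of roots,
positive roots, long positive roots and simple roots. Let $\theta$ be the highest
root, $W$ the Weyl group, $Q^\vee$ the coroot lattice and $g$ the dual Coxeter
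number. Peterson (see \cite{K1}) encoded each abelian ideal $I$ of $\mathfrak b$
by an element $w_I=t_\tau v$ of the affine Weyl group $\Wa=Q^\vee\rtimes W$. This
element carries two invariants of $I$. One is the \emph{translation part}
$\tau(I)=\tau$. The other is the \emph{rootlet} $w_I^{-1}(2\delta-\theta)$, where
$\delta$ is the fundamental imaginary root. For $\alpha\in\D^+_\ell$ and
$\tau\in Q^\vee$, consider the following sets of abelian ideals, ordered by
inclusion:
$$
\Iab(\alpha)=\{I\mid w_I(\alpha)=2\delta-\theta\},\qquad
\Iab(\tau,\alpha)=\{I\in\Iab(\alpha)\mid \tau(I)=\tau\}.
$$

Panyushev \cite{P1} proved that the posets $\Iab(\alpha)$ partition the nonzero
abelian ideals, and that each has a minimum and a maximum $\m(\alpha)$. This
explained the bijection between long simple roots and maximal abelian ideals
observed in \cite{PR}. Suter \cite{S} determined the structure of $\Iab(\alpha)$
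and the dimension of $\m(\alpha)$, which accounts uniformly for Malcev's list
\cite{M} of the maximal dimensions of commutative subalgebras.

The theorem of Cellini and Papi refines these results by taking $\tau$ into
account. To $\alpha$ they attach a chain $\D=\D_1\supset\dots\supset\D_k$ of
irreducible subsystems, with highest roots $\theta_i$, and finite irreducible
subsystems $\Da_1(\alpha),\dots,\Da_{k-1}(\alpha)$ of the affine root system,
with dual Coxeter numbers $g_i(\alpha)$ (see 4.1). The poset $\Iab(\tau,\alpha)$
is nonempty exactly when $\tau$ is one of the points
$\tau_h=\theta_1^\vee+\dots+\theta_h^\vee$, $1\le h\le k$. Each
$\Iab(\tau_h,\alpha)$ has a maximum $\m_h(\alpha)$, and
$$
\m_1(\alpha)\subsetneq\dots\subsetneq\m_k(\alpha)=\m(\alpha),\qquad
\dim\m_h(\alpha)=g-\hgt(\alpha^\vee)+\sum_{i=1}^{h-1}\bigl(g_i(\alpha)-1\bigr).
$$
This is Theorem 5.2 below. In \cite{CP} the first term is printed as $g-1$ for all
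$\alpha\in\D^+_\ell$. The two expressions agree when $\alpha$ is simple. For other
roots the change is necessary: for example, the only member of $\Iab(\theta)$ is
the line $\mathfrak g_\theta$.

The proof in \cite{CP} first classifies the possible translation parts (\S5). It
then studies the ideals with a given translation part by means of an involution in
$W$ (\S6), describes each $\Iab(\tau,\alpha)$ as a coset space (\S7), and finally
lets $\tau$ vary (\S8). For the top ideal $\m(\alpha)$ there are other treatments
\cite{S,CMPP}, but we know of no second proof for the whole chain.

We dispense with the first three of these steps by fixing $\alpha$ from the start
and computing $\tau$ last. The poset $\Iab(\alpha)$ is a copy of the poset of all
ideals orthogonal to $\alpha$. The largest of these splits into layers headed by
$\theta_1,\dots,\theta_{k-1}$. If we build an ideal one root at a time, its
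translation part moves only when a new layer is entered. The translation part of
the corresponding member of $\Iab(\alpha)$ is then identified by the fact that a
$W$-orbit contains only one dominant vector.

Several ingredients are not ours. The count in Lemma 2.5 and the element
$s_0y_\alpha$ are taken from \cite[\S4]{P1}. Lemma 3.1(2) is
\cite[Prop.~2.5]{P1} together with \cite[Prop.~3.2]{P2}. The bijection in
Proposition 3.3 is a form of Suter's theorem (see also \cite[Cor.~8.8]{CP}). The
ideal $P$, its layers, their sizes and the resulting description of
$\m_h(\alpha)$ appear in \cite[\S8]{CP}. The second half of our Lemma 4.3 adapts
the connectedness argument of \cite[Lemma 8.2]{CP}, and Lemma 5.1 takes the place
of \cite[Prop.~6.2 and Lemma 8.5]{CP}. The $\theta_i$ lie on one branch of
Kostant's cascade \cite{K2}. What we contribute is the shorter route, mainly the
proofs of 3.1(2), 3.3, the first half of 4.3, and 5.1. Everything in this list
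that we use is proved below.

Section 2 collects the tools. Section 3 describes $\Iab(\alpha)$, section 4
describes the layers, and section 5 proves the theorem. Section 6, on which nothing
else depends, recovers the results of Suter and Panyushev and works out examples.

\para{Conventions.}
We normalize the invariant form on $V=\mathbb R\Pi$ by $(\theta,\theta)=2$, so that
a long root equals its coroot. In a simply laced system all roots count as long. We
write $\hgt(\beta^\vee)$ for the height of $\beta^\vee$ in the dual root system;
thus $g=1+\hgt(\theta^\vee)$. We write $\eta\le\eta'$ if $\eta'-\eta$ is a
nonnegative combination of $\Pi$, and $\Supp(\eta)$ for the set of simple roots
occurring in $\eta$. An \emph{ideal} is a subset of $\D^+$ that is upward closed
for $\le$. It is \emph{abelian} if no two of its elements add up to a root. We
identify an abelian ideal of $\mathfrak b$ with its set of roots, so that
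$\dim I=|I|$.

\section*{\S2 Roots, inversions and Peterson's encoding}

The facts in 2.1--2.3 are standard; see \cite{B,H}.

\para{2.1.}
The support of a root is connected. In an irreducible system the Weyl group is
transitive on the long roots. The highest root is long and dominant, has full
support, and is reached from any positive root through a sequence of roots whose
successive differences are simple. If $\beta$ is a long root and
$\gamma\ne\pm\beta$ is a root, then $(\beta,\gamma)\in\{0,\pm1\}$. Each $W$-orbit
in $V$ contains exactly one dominant vector. The stabilizer of a vector is the Weyl
group of the roots orthogonal to it.

\para{2.2.}
The affine root system $\Da=\D+\mathbb Z\delta$ has basis
$\widehat\Pi=\Pi\cup\{\alpha_0\}$, where $\alpha_0=\delta-\theta$. Its positive
roots $\Da^+$ are the roots in $\D^+$ and the $\gamma+m\delta$ with $m\ge1$. We
extend the form by making $\delta$ orthogonal to everything, and put
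$s_0=s_{\alpha_0}$. The group $\Wa$ acts linearly on $V\oplus\mathbb R\delta$,
written $w(\beta)$, and affinely on $V$, written $w\cdot x$. If $\gamma+m\delta$
is regarded as the function $x\mapsto(\gamma,x)+m$, then the value of $w(\beta)$ at
$w\cdot x$ is the value of $\beta$ at $x$. We have $t_\tau v\cdot0=\tau$ and
\begin{equation}\label{refl}
s_{\delta-\gamma}\cdot x=x+\bigl(1-(\gamma,x)\bigr)\gamma^\vee
\qquad(\gamma\in\D).
\end{equation}

\para{2.3.}
For $w\in\Wa$ let $N(w)=\{\beta\in\Da^+\mid w^{-1}(\beta)<0\}$.
\begin{enumerate}
\item $N(w)$ determines $w$ and has $\ell(w)$ elements. It lies in $\D$ if and
only if $w\in W$.
\item If $N(u)\subseteq N(ux)$, or if $uN(x)\subseteq\Da^+$, then
$N(ux)=N(u)\sqcup uN(x)$.
\item If $N(w)=N(u)\sqcup\{\beta\}$, then $w=s_\beta u$.
\end{enumerate}

\begin{stmt}{Proposition 2.4 \textmd{(Peterson; see \cite{K1},
\cite[Prop.~2.8]{CP1}).}}
A subset $I\subseteq\D^+$ is an abelian ideal if and only if $\delta-I=N(w)$ for
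some $w\in\Wa$.
\end{stmt}

This $w$ is $w_I$, and $\tau(I)=w_I\cdot0$. The vector $\tau(I)$ is dominant:
for $\sigma\in\Pi$, the number $(\sigma,\tau(I))$ is the value at $0$ of the
positive root $w_I^{-1}(\sigma)$.

Let $I'\subseteq I$ be abelian ideals. List $I\setminus I'$ as
$\gamma_1,\dots,\gamma_m$ so that each $I'\cup\{\gamma_1,\dots,\gamma_j\}$ is an
ideal, for instance by decreasing height. Then 2.3(3) gives
\begin{equation}\label{prod}
w_I=s_{\delta-\gamma_m}\cdots s_{\delta-\gamma_1}\,w_{I'}.
\end{equation}

All dual Coxeter numbers in the theorem come from the following count.

\begin{stmt}{Lemma 2.5.}
Let $R$ be a finite irreducible root system with dual Coxeter number $g_R$, and
let $\beta\in R^+$ be long. Let $p$ and $q$ be the numbers of $\gamma\in R^+$ with
$(\gamma,\beta)>0$ and with $(\gamma,\beta)<0$, respectively. Then
$$p=g_R-2+\hgt(\beta^\vee),\qquad q=g_R-1-\hgt(\beta^\vee).$$
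\end{stmt}

\begin{proof}
We have $2\hgt(\beta^\vee)=\sum_{\gamma\in R^+}(\gamma,\beta^\vee)=p+1-q$. The sum
$p+q$ is half the number of roots not orthogonal to $\beta$, so it is the same for
all long $\beta$. For the highest root, $q=0$ and $\hgt(\beta^\vee)=g_R-1$. Hence
$p+q=2g_R-3$, and we solve for $p$ and $q$.
\end{proof}

\section*{\S3 The posets $\Iab(\alpha)$}

Here we show that the roots of an abelian ideal that are not orthogonal to
$\theta$ depend only on its rootlet, and we describe the remaining roots.

Consider the ideal $\HH=\{\gamma\in\D\mid(\gamma,\theta)>0\}$, and put
$\HH'=\HH\setminus\{\theta\}$. If $\gamma\in\HH'$, then $\theta-\gamma\in\HH'$ and
$s_0(\gamma)=\delta-(\theta-\gamma)$. So $s_0$ interchanges $\HH'$ and
$\delta-\HH'$. It also interchanges $\theta$ and $2\delta-\theta$.

Let $\alpha\in\D^+_\ell$. The stabilizer of $\theta$ in $W$ permutes the positive
systems of $\D\cap\theta^\perp$ simply transitively. Hence there is exactly one
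$y_\alpha\in W$ with
\begin{equation}\label{y}
y_\alpha(\alpha)=\theta,\qquad
y_\alpha(\D^+\cap\alpha^\perp)=\D^+\cap\theta^\perp .
\end{equation}
Given the first condition, the second is equivalent to $N(y_\alpha)\subseteq\HH'$.

\begin{stmt}{Lemma 3.1.}
\textup{(1)} For $\alpha\in\D^+_\ell$ we have $s_0y_\alpha=w_{B(\alpha)}$, where
$B(\alpha)\subseteq\HH$ is an abelian ideal with $g-\hgt(\alpha^\vee)$ elements.

\noindent\textup{(2)} If $I$ is a nonzero abelian ideal, then its rootlet $\alpha$
belongs to $\D^+_\ell$, and $I\cap\HH=B(\alpha)$.
\end{stmt}

\begin{proof}
(1) By 2.3(2), $N(s_0y_\alpha)=\{\alpha_0\}\sqcup s_0N(y_\alpha)\subseteq
\delta-\HH$, so Proposition 2.4 applies. By \eqref{y} and the dominance of
$\theta$, a positive root $\gamma$ is made negative by $y_\alpha$ exactly when
$(\gamma,\alpha)<0$. So $\ell(y_\alpha)=g-1-\hgt(\alpha^\vee)$ by Lemma 2.5.

(2) The set $I'=I\cap\HH$ is an abelian ideal containing $\theta$. The roots of
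$I\setminus I'$ are orthogonal to $\theta$, so the reflections in \eqref{prod} fix
$2\delta-\theta$. Hence $w_{I'}(\alpha)=2\delta-\theta$. Write $w_{I'}=s_0y$, so
that $y(\alpha)=\theta$. By 2.3(2),
$$N(y)=s_0\bigl(N(w_{I'})\setminus\{\alpha_0\}\bigr)\subseteq\HH'.$$
Thus $y\in W$ and $\theta\notin N(y)$. It follows that $\alpha\in\D^+_\ell$ and
$y=y_\alpha$, that is, $I'=B(\alpha)$.
\end{proof}

\para{Notation.}
Until the end of section 5 we fix $\alpha\in\D^+_\ell$ and write $y=y_\alpha$,
$B=B(\alpha)$. Since $(\alpha,\alpha)\neq0$, we can also fix
$\sigma_*\in\Supp(\alpha)$ with $(\sigma_*,\alpha)\ne0$. Set
$$P=\{\gamma\in\D^+\mid\theta\perp\alpha\ \text{ and }\
\Supp(\theta-\gamma)\perp\alpha\}.$$

\begin{stmt}{Lemma 3.2.}
$P$ is the largest ideal orthogonal to $\alpha$. It is abelian, and
$\sigma_*\in\Supp(\gamma)$ for all $\gamma\in P$.
\end{stmt}

\begin{proof}
Clearly $P$ is an ideal orthogonal to $\alpha$. Let $\gamma$ belong to any ideal
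orthogonal to $\alpha$, and climb from $\gamma$ to $\theta$ by adding simple roots.
Every root on the way is orthogonal to $\alpha$, hence so is every simple root
added. Thus $\gamma\in P$. Finally, $\sigma_*$ has the same coefficient in each
root of $P$ as in $\theta$, which gives the other two assertions.
\end{proof}

\begin{stmt}{Proposition 3.3.}
The map $J\mapsto J^\sharp=B\sqcup y(J)$ is an isomorphism from the poset of
ideals contained in $P$ onto $\Iab(\alpha)$. Moreover
$\tau(J^\sharp)=y\bigl(\tau(J)+\alpha\bigr)$.
\end{stmt}

\begin{proof}
Put $u=s_0y=w_B$. Then $u(\alpha)=2\delta-\theta$, and
$u(\delta-\gamma)=\delta-y(\gamma)$ for $\gamma\in\D\cap\alpha^\perp$.

Let $J\subseteq P$ be an ideal. By \eqref{y},
$uN(w_J)=\delta-y(J)\subseteq\delta-\D^+$. So $N(uw_J)=\delta-J^\sharp$ by 2.3(2),
and $J^\sharp$ is an abelian ideal with $w_{J^\sharp}=uw_J$. By \eqref{prod},
$w_J$ is a product of reflections $s_{\delta-\gamma}$ with $\gamma\perp\alpha$.
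Hence $w_J(\alpha)=\alpha$, which gives $J^\sharp\in\Iab(\alpha)$. For the same
reason $\tau(J)\perp\alpha$, so $y(\tau(J))\perp\theta$, and \eqref{refl} gives
$$\tau(J^\sharp)=s_0\cdot y(\tau(J))=y(\tau(J))+\theta=y\bigl(\tau(J)+\alpha\bigr).$$

Conversely, let $I\in\Iab(\alpha)$. By Lemma 3.1(2) and \eqref{y},
$I=B\sqcup y(J)$ for a subset $J$ of $\D^+\cap\alpha^\perp$. By 2.3(2),
$N(u^{-1}w_I)=u^{-1}(\delta-y(J))=\delta-J$. So $J$ is an ideal by Proposition 2.4,
and $J\subseteq P$ by Lemma 3.2. The bijection evidently preserves inclusions in
both directions.
\end{proof}

\section*{\S4 The good chain of $\alpha$ and the layers of $P$}

We now recall the data that enter the theorem, and use them to cut $P$ into layers.

\para{Definition 4.1.}
Put $\Pi_1=\Pi$. Given a connected set $\Pi_i\subseteq\Pi$ containing
$\Supp(\alpha)$, let $\D_i$ be the subsystem it generates and $\theta_i$ its highest
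root. If $\alpha\not\perp\theta_i$, stop. If $\alpha\perp\theta_i$, then
$\Supp(\alpha)$ is a connected subset of $\Pi_i\cap\theta_i^\perp$, and we let
$\Pi_{i+1}$ be the connected component containing it. Let $k=k(\alpha)$ be the
largest index such that $\Pi_k$ is defined and
\begin{equation}\label{good}
\Pi_{i+1}\perp\Pi\setminus\Pi_i\qquad\text{for all }i<k.
\end{equation}
The $\theta_i$ are long, because $\alpha\in\D_i$. They are mutually orthogonal,
and $\theta_1>\theta_2>\cdots$. We set $\tau_h=\theta_1+\dots+\theta_h$ for
$0\le h\le k$.

For $i<k$, the set $\Pi_i\cup\{\delta-\theta_i\}$ is a basis of the affine system
$\D_i+\mathbb Z\delta$. Its elements orthogonal to $\alpha$ include
$\delta-\theta_i$ but not $\sigma_*$, so they generate a finite root system $R_i$.
Let $\Da_i(\alpha)$ be the irreducible component of $R_i$ containing
$\delta-\theta_i$, and let $g_i(\alpha)$ be its dual Coxeter number.

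\para{Remark.}
$\D_1\supset\dots\supset\D_k$ is the \emph{maximal good chain} of $\alpha$ in the
sense of \cite[Def.~5.4 and \S8]{CP}. The condition imposed there is that the
simple roots $\sigma$ with $(\sigma,\theta_j)>0$ be orthogonal to $\D_{j+2}$. This
is equivalent to \eqref{good}. Indeed, these $\sigma$ lie in
$\Pi_j\setminus\Pi_{j+1}$, and the other elements of $\Pi_j\setminus\Pi_{j+1}$ lie
in other components of $\Pi_j\cap\theta_j^\perp$, so they are orthogonal to
$\Pi_{j+1}$ in any case.

\begin{stmt}{Lemma 4.2.}
For $1\le h\le k$, the vector $\tau_h$ is dominant, and both $\tau_{h-1}+\alpha$
and $\tau_{h-1}-\alpha$ are $W$-conjugate to it.
\end{stmt}

\begin{proof}
The Weyl group of $\D_h$ fixes $\tau_{h-1}$ and can move each of $\pm\alpha$ to
$\theta_h$. This proves the second claim.

We prove the first by induction, starting from $\tau_1=\theta$. Let $h\ge2$ and
$\sigma\in\Pi$. If $\sigma\notin\Pi_{h-1}$, then
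$(\sigma,\tau_h)=(\sigma,\tau_{h-1})\ge0$ by \eqref{good}. If $\sigma\in\Pi_{h-1}$,
then $(\sigma,\tau_h)=(\sigma,\theta_{h-1})+(\sigma,\theta_h)$. When the first term
is positive, the sum is at least $1-1$. When it is zero, $\sigma$ lies in $\Pi_h$ or
is orthogonal to $\Pi_h$, and the second term is nonnegative.
\end{proof}

\begin{stmt}{Lemma 4.3.}
We have $\theta_i\in P$ for $i<k$, and $\theta_k\notin P$.
\end{stmt}

\begin{proof}
Let $i<k$, and let $\gamma\ge\theta_i$ be a root. Since $\tau_i$ is dominant,
$(\tau_i,\gamma)\ge(\tau_i,\theta_i)=2$. Since $\tau_{i+1}$ is dominant, its product
with any root is at most $(\tau_{i+1},\theta)=2$. The same bound holds for its
conjugates, so $(\tau_i\pm\alpha,\gamma)\le2$. This forces $(\alpha,\gamma)=0$. Thus
the ideal generated by $\theta_i$ is orthogonal to $\alpha$, and $\theta_i\in P$ by
Lemma 3.2.

Suppose that $\theta_k\in P$. Then $\alpha\perp\theta_k$, so $\Pi_{k+1}$ is defined.
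The set $S=\Supp(\theta-\theta_k)$ contains $\Pi\setminus\Pi_k$ but not $\sigma_*$.
If $\sigma\in\Pi_{k+1}\setminus S$, then $0=(\sigma,\theta-\theta_k)$ is a sum of
nonpositive terms indexed by $S$. Hence $\sigma\perp S$, and in particular no
neighbour of $\sigma$ in the Dynkin diagram lies in $S$. Starting from $\sigma_*$
and using that $\Pi_{k+1}$ is connected, we get $\Pi_{k+1}\perp S$. So
\eqref{good} holds for $i=k$ too, contradicting the maximality of $k$.
\end{proof}

For $1\le i<k$, the $i$th \emph{layer} of $P$ is
$P_i=\{\gamma\in P\cap\D_i\mid(\gamma,\theta_i)>0\}$. Its largest element is
$\theta_i$.

\begin{stmt}{Lemma 4.4.}
\textup{(1)} For $0\le h<k$, the set $P_1\sqcup\dots\sqcup P_h$ equals
$P\setminus\D_{h+1}$. It is an ideal, and for $h=k-1$ it is all of $P$.

\noindent\textup{(2)} $|P_i|=g_i(\alpha)-1$.
\end{stmt}

\begin{proof}
(1) Let $i<k$, and let $\gamma\in P\cap\D_i$ be orthogonal to $\theta_i$. Its
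support is a connected subset of $\Pi_i\cap\theta_i^\perp$ containing $\sigma_*$,
so $\gamma\in\D_{i+1}$. Hence $P_i=P\cap(\D_i\setminus\D_{i+1})$, which gives the
equality. The set $P\setminus\D_{h+1}$ is an ideal because $\D_{h+1}^+$ is downward
closed. Finally $P\cap\D_k=\emptyset$, because $P$ is an ideal and
$\theta_k\notin P$.

(2) The root $\delta-\theta_i$ is long and simple in $\Da_i(\alpha)$. By Lemma 2.5,
exactly $g_i(\alpha)-1$ positive roots of $R_i$ have positive product with it. We
show that they form the set $\delta-P_i$. The positive roots of
$\D_i+\mathbb Z\delta$ having positive product with $\delta-\theta_i$ are the roots
$$m\delta-\gamma=m(\delta-\theta_i)+(m\theta_i-\gamma),\qquad
m\ge1,\quad\gamma\in\D_i,\quad(\gamma,\theta_i)>0.$$
Such a root lies in $R_i$ if and only if $\Supp(m\theta_i-\gamma)\perp\alpha$. For
$m\ge2$ this support is $\Pi_i$, which contains $\sigma_*$, so the condition fails.
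For $m=1$ the condition says that $\gamma\in P$, since $\theta_i\in P$ and
$\Supp(\theta-\gamma)=\Supp(\theta-\theta_i)\cup\Supp(\theta_i-\gamma)$.
\end{proof}

\section*{\S5 The maxima of the posets $\Iab(\tau,\alpha)$}

It remains to compute the translation parts. An ideal $J\subseteq P$ that meets
$P_i$ contains $\theta_i$, and hence $\theta_1,\dots,\theta_i$. So the layers met by
$J$ are $P_1,\dots,P_d$ for some $d$ with $0\le d<k$. We call $d$ the \emph{depth}
of $J$.

\begin{stmt}{Lemma 5.1.}
If $J\subseteq P$ is an ideal of depth $d$, then $\tau(J)=\tau_d$ and
$\tau(J^\sharp)=\tau_{d+1}$.
\end{stmt}

\begin{proof}
List the roots of $J$ layer by layer, and by decreasing height within each layer.
By Lemma 4.4(1), every initial segment is an ideal. So by \eqref{prod} we obtain
$\tau(J)$ from $0$ by applying the reflections $s_{\delta-\gamma}$ in this order.

The $i$th layer begins with $\theta_i$, which is orthogonal to $\tau_{i-1}$. By
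\eqref{refl}, $s_{\delta-\theta_i}\cdot\tau_{i-1}=\tau_i$. Any other
$\gamma\in P_i$ has $(\gamma,\tau_i)=(\gamma,\theta_i)=1$, so $s_{\delta-\gamma}$
fixes $\tau_i$. Therefore $\tau(J)=\tau_d$.

By Proposition 3.3 and Lemma 4.2, $\tau(J^\sharp)=y(\tau_d+\alpha)$ is
$W$-conjugate to $\tau_{d+1}$. Both vectors are dominant, so they are equal.
\end{proof}

\begin{stmt}{Theorem 5.2.}
Let $\alpha\in\D^+_\ell$, and let $k$, $\tau_h$, $g_i(\alpha)$ be as in 4.1.
\begin{enumerate}
\item $\Iab(\tau,\alpha)\ne\emptyset$ if and only if $\tau$ belongs to the chain
$\theta^\vee=\tau_1<\dots<\tau_k$.
\item For $1\le h\le k$, the poset $\Iab(\tau_h,\alpha)$ has a maximum, namely
$$\m_h(\alpha)=B\sqcup y(P_1)\sqcup\dots\sqcup y(P_{h-1}).$$
\item $\m_1(\alpha)\subsetneq\dots\subsetneq\m_k(\alpha)$, and $\m_k(\alpha)$ is
the maximum $\m(\alpha)$ of $\Iab(\alpha)$.
\item For $1\le h\le k$,
$$\dim\m_h(\alpha)=g-\hgt(\alpha^\vee)+\sum_{i=1}^{h-1}\bigl(g_i(\alpha)-1\bigr).$$
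If $\alpha$ is simple, then $g-\hgt(\alpha^\vee)=g-1$.
\end{enumerate}
\end{stmt}

\begin{proof}
By Proposition 3.3 and Lemma 5.1, $\Iab(\alpha)$ is the union of the posets
$\Iab(\tau_h,\alpha)$ for $1\le h\le k$, and $J\mapsto J^\sharp$ identifies
$\Iab(\tau_h,\alpha)$ with the set of ideals of depth $h-1$ in $P$. By Lemma 4.4(1),
this set has the largest element $P_1\sqcup\dots\sqcup P_{h-1}$, which equals $P$
when $h=k$. This proves (1), (2) and (3). Part (4) follows from (2), Lemma 3.1(1)
and Lemma 4.4(2).
\end{proof}

\para{Remark.}
The same identification shows that $\Iab(\tau_h,\alpha)$ has a minimum. It is
$J^\sharp$, where $J$ is generated by $\theta_{h-1}$ (and is empty for $h=1$).

\section*{\S6 Consequences and examples}

Let $\Da_\alpha$ and $\D_\alpha$ be the subsystems generated by
$\widehat\Pi\cap\alpha^\perp$ and by $\Pi\cap\alpha^\perp$.

\begin{stmt}{Corollary 6.1 \textmd{(Suter).}}
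For $\alpha\in\D^+_\ell$,
$\ \dim\m(\alpha)=g-\hgt(\alpha^\vee)+\frac12\bigl(|\Da_\alpha|-|\D_\alpha|\bigr)$.
\end{stmt}

\begin{proof}
A positive affine root outside $\D^+\cup(\delta-\D^+)$ involves every element of
$\widehat\Pi$, so it is not in $\Da_\alpha$. Since
$\delta-\gamma=\alpha_0+(\theta-\gamma)$, we get
$\Da^+_\alpha\setminus\D^+_\alpha=\delta-P$. Now use $\m(\alpha)=P^\sharp$.
\end{proof}

\begin{stmt}{Corollary 6.2 \textmd{(Panyushev).}}
The map $\alpha\mapsto\m(\alpha)$ is a bijection from the long simple roots onto the
maximal abelian ideals.
\end{stmt}

\begin{proof}
Let $\alpha$ be long and simple, and let $I\supseteq\m(\alpha)$ be an abelian ideal
with rootlet $\beta$. By Lemma 3.1, $B(\beta)\supseteq B(\alpha)$ and
$|B(\beta)|\le g-1=|B(\alpha)|$. So $B(\beta)=B(\alpha)$, whence $\beta=\alpha$ and
$I=\m(\alpha)$.

For the converse we follow \cite[Theorem 2.6]{P1}. Suppose that the rootlet of $I$
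is $\sigma+\beta$ with $\sigma\in\Pi$ and $\beta\in\D^+$. Then
$w_I(\sigma)=m\delta-\gamma$ and $w_I(\beta)=(2-m)\delta-\gamma'$, where
$\gamma,\gamma'$ are roots with sum $\theta$, hence positive. Since
$N(w_I)\subseteq\delta-\D^+$, neither $m\le0$ nor $2-m\le0$ is possible, so $m=1$.
Then $N(w_Is_\sigma)=N(w_I)\sqcup\{\delta-\gamma\}$, and $I$ is not maximal.
\end{proof}

In the examples we use the notation of \cite{B}.

\para{\textmd{\emph{Type $A_n$.}}}
Let $\alpha=\alpha_a+\dots+\alpha_{n+1-b}$, where $a,b\ge1$ and $a+b\le n+1$. Then
$k=\min(a,b)$, $g-\hgt(\alpha^\vee)=a+b-1$ and $\Da_i(\alpha)\cong A_{a+b-1-2i}$.
Hence $\dim\m_h(\alpha)=h(a+b-h)$.

\para{\textmd{\emph{Type $C_n$.}}}
Let $\alpha=2\varepsilon_a$. Then $k=a$, $g-\hgt(\alpha^\vee)=a$ and
$\Da_i(\alpha)\cong C_{a-i}$, with $C_1=A_1$. Hence
$\dim\m_h(\alpha)=h(2a-h+1)/2$.

\para{\textmd{\emph{Type $E_7$.}}}
For $\alpha=\alpha_7$ the chain is $E_7\supset D_6\supset A_1$, with
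$\Da_1(\alpha)\cong D_6$ and $\Da_2(\alpha)\cong A_1$. The three dimensions are
$17$, $26$ and $27$. The last is Malcev's number for $E_7$.

\end{document}
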